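\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumerate}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Id}{\mathbb I}
\newcommand{\dif}{\mathrm d}
\newcommand{\ee}{\mathrm e}
\newcommand{\Law}{\operatorname{Law}}
\newcommand{\TV}{\mathrm{TV}}
\newcommand{\cF}{\mathcal F}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cR}{\mathcal R}
\newcommand{\cT}{\mathcal T}
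\newcommand{\sS}{\mathscr S}
\newcommand{\sT}{\mathsf T}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fc}{\mathfrak c}
\newcommand{\jp}[1]{\langle #1\rangle}
\allowdisplaybreaks

\begin{document}

\title[Sharp rates in the Smoluchowski--Kramers CLT]{Sharp total variation rates in the central limit theorem for the Smoluchowski--Kramers approximation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the optimal convergence exponent in the central limit theorem for the small mass limit of Langevin equations with state-dependent matrix friction and multiplicative noise. Li, Xie, Yang and Zhang recently identified the fixed-time limit of the normalized error $(\bar X_t-X^\eps_t)/\sqrt\eps$. They obtained the rate $\eps^{\beta/2}$ for H\"older test functions, when the force is in $C_b^{1+\beta}$ and the friction and noise coefficients are in $C_b^{2+\beta}$. We assume one derivative less of each coefficient, so that the force is only $\beta$-H\"older continuous. We prove that all finite-dimensional distributions at positive times converge in total variation, at the rate
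\[
\eps^{\min\{\beta,1/2\}},
\]
with an additional logarithm when $\beta=1/2$. Examples show that the exponent is optimal for every $\beta\in(0,1)$. In particular, under the earlier assumptions the rate is always $\sqrt\eps$. The proof combines a Zvonkin transformation, a corrector built from the frozen position--velocity dynamics, and a cancellation estimate for increments of H\"older functions.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background and the question of the rate}

A particle of mass $\eps$ in $\R^d$, subject to a force $F$, a friction matrix $\gamma$ and a noise of intensity $\sigma$, obeys
\begin{equation}\label{eq:lang}
\eps\ddot X^\eps_t=F(X^\eps_t)-\gamma(X^\eps_t)\dot X^\eps_t+\sigma(X^\eps_t)\dot W_t,\qquad X^\eps_0=x_0,\quad\dot X_0^\eps=v_0,
\end{equation}
where $W$ is a $d$-dimensional Brownian motion. The Smoluchowski--Kramers approximation replaces $X^\eps$ by the solution of
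\begin{equation}\label{eq:over}
\dif\bar X_t=B(\bar X_t)\dif t+a(\bar X_t)\dif W_t,\qquad\bar X_0=x_0,
\end{equation}
where
\[
a=\gamma^{-1}\sigma,\qquad B_i=(\gamma^{-1}F)_i+\sum_{j,k}\partial_j(\gamma^{-1})_{ik}M_{kj},\qquad\gamma M+M\gamma^*=\sigma\sigma^*.
\]
For this law of large numbers we refer to \cite{Fr,HMVW,BW1}, and to \cite{XY,RXZ} for coefficients of low regularity. The joint law of position and rescaled velocity is studied in \cite{BW2}, total variation bounds for the position and the velocity are given in \cite{SLD}, and higher-order strong approximations are constructed in \cite{BW3}.

The central limit theorem (CLT) concerns the normalized error
\[
Z^\eps_t:=\frac{\bar X_t-X^\eps_t}{\sqrt\eps}.
\]
It was established by Li, Xie, Yang and Zhang \cite[Theorem 2.2]{LXYZ}. Under the nondegeneracy condition {\bf(A1)} below and the assumption
\begin{equation}\label{eq:old}
F\in C_b^{1+\beta},\qquad\gamma,\sigma\in C_b^{2+\beta},\qquad\beta\in(0,1],
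\end{equation}
they prove that for every bounded H\"older function $\varphi$,
\begin{equation}\label{eq:oldrate}
\big|\E\varphi(Z^\eps_t)-\E\varphi\big(\bar Y_t+N^{1/2}(\bar X_t)\xi\big)\big|\le C_{T,\varphi}\,\eps^{\beta/2}+C_\varphi\,\ee^{-\kappa t/\eps},\qquad0<t\le T.
\end{equation}
Here $N=\gamma^{-1}M\gamma^{-*}$, $\xi$ is an independent standard Gaussian vector, and
\begin{equation}\label{eq:oldY}
\dif\bar Y_t=\nabla B(\bar X_t)\bar Y_t\dif t+\nabla a(\bar X_t)[\bar Y_t]\dif W_t+\cQ^{1/2}(\bar X_t)\dif\tilde W_t,\qquad\bar Y_0=0,
\end{equation}
with a Brownian motion $\tilde W$ independent of $W$ and a matrix $\cQ$ recalled in \eqref{eq:Q}. We know of no stronger result on the law of $Z^\eps$.

Assumption \eqref{eq:old} allows one to linearize $B$, and $\eps^{\beta/2}$ is the size of the Taylor remainder. It is natural to ask whether either of them reflects the actual behavior of $Z^\eps$. We show that differentiability of $B$ is not needed, and we find the true exponent.

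\subsection{The corrected decomposition and the sharp rate}

Put $\delta:=\sqrt\eps$ and $V^\eps:=\delta\dot X^\eps$. We usually omit the superscript $\eps$ from $X^\eps$, $V^\eps$ and the auxiliary processes below. Equation \eqref{eq:lang} becomes
\begin{equation}\label{eq:xv}
\dif X_t=\delta^{-1}V_t\dif t,\qquad\dif V_t=\big[\delta^{-1}F(X_t)-\eps^{-1}\gamma(X_t)V_t\big]\dif t+\delta^{-1}\sigma(X_t)\dif W_t.
\end{equation}
As in \cite{LXYZ}, up to a constant of order $\delta$, we split the error into a slow and a fast part:
\begin{equation}\label{eq:dec}
\hat X_t:=X_t+\delta\gamma^{-1}(X_t)V_t,\qquad Y_t:=\frac{\bar X_t-\hat X_t}{\delta},\qquad Z^\eps_t=Y_t+\gamma^{-1}(X_t)V_t.
\end{equation}
We assume only that $F\in C_b^\beta$ and $\gamma,\sigma\in C_b^{1+\beta}$ for some $\beta\in(0,1)$, and we obtain the rate
\begin{equation}\label{eq:rate}
R_\eps:=\begin{cases}\eps^\beta,&0<\beta<1/2,\\ \sqrt\eps\,\log(\ee/\eps),&\beta=1/2,\\ \sqrt\eps,&1/2<\beta<1.\end{cases}
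\end{equation}
This improves \eqref{eq:oldrate} in four respects.
\begin{enumerate}[\it(i)]
\item Each coefficient has one derivative less. Neither the force nor the noise-induced drift has to be differentiable anywhere.
\item Under \eqref{eq:old} the rate is $\sqrt\eps$, however small the exponent in \eqref{eq:old} may be.
\item The estimate holds in total variation, and jointly at any finite number of times.
\item The rate is attained by examples for every $\beta\ne1/2$. At $\beta=1/2$ the exponent is optimal, but we do not know whether the logarithm is needed.
\end{enumerate}

The proof has three ingredients. First, we remove the rough drift by Zvonkin's transformation \cite{Zv}. The idea of defining an error limit through a transformed linear equation is taken from Dareiotis, Gerencs\'er and L\^e \cite{DGL}, who prove a CLT without rate for the Euler scheme. In our setting the transformation leaves a rough term with a factor $\delta^{-1}$, whose Poisson corrector in the velocity is not differentiable in $x$. We use instead the resolvent of the frozen \emph{position--velocity} system and estimate it on Littlewood--Paley blocks; see \cite{HWZ} for block estimates of kinetic semigroups in Schauder theory.

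Second, the errors that remain have size $\eps^{\beta/2}$ but oscillate in the position, and their expectations are only of order $R_\eps$. To see this we combine Bony's paraproduct with the one-step freezing argument of \cite{FP,DR}, using a different time window for each frequency.

Third, for the fast component we follow the semigroup interpolation of \cite[Section 5]{LXYZ}. We freeze the coefficients at a heat-smoothed version of their value along $\bar X$. This makes the second-derivative singularity integrable for bounded test functions.

\subsection{Notation and organization}

We write $A^*$ for the transpose, $A:A'=\operatorname{Tr}(AA'^*)$, $\nabla f[y]$ for a directional derivative, and $\jp w=1+|w|$. Matrices carry the operator norm. The norm of $C_b^s(\R^d)$ is $\|\cdot\|_s$, and $\|\cdot\|_0$ is the supremum norm. For functions of several variables these norms are taken in $x$. For probability measures, $\|\mu-\nu\|_{\TV}$ is the supremum of $|\mu(\varphi)-\nu(\varphi)|$ over Borel, or equivalently continuous, $\varphi$ with $|\varphi|\le1$.

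Constants may depend on the coefficients, $T$ and $v_0$, but not on $\eps\in(0,1)$, on times in $[0,T]$, or on dyadic indices. The symbol $\lesssim$ denotes an inequality up to such a constant. The symbol $\preceq$ allows in addition a polynomial factor in the variables $v,y,\eta,z$, but never in $x$. A random variable is $O(\alpha)$ if its $L^q$ norm is at most $C_q\alpha$ for every $q<\infty$.

Let $\Delta_j$, $j\ge-1$, be the Littlewood--Paley blocks in $x$, and $\Delta_{\le j}=\sum_{i\le j}\Delta_i$. We use two groups of standard facts.

\smallskip\noindent{\bf(F1)} (\cite[Chapter 2]{BCD}.) The operators $\Delta_j,\Delta_{\le j}$ are uniformly bounded on $L^\infty$, and $\|f\|_s\asymp\sup_j2^{js}\|\Delta_jf\|_0$ for noninteger $s>0$. If the spectrum of $f$ lies in $2^j$ times a fixed ball, then $\|\nabla^kf\|_0\lesssim2^{jk}\|f\|_0$. If it lies in $2^j$ times a fixed annulus, then $\|\ee^{\tau\Delta}f\|_0\lesssim\ee^{-c\tau4^j}\|f\|_0$. The latter applies to $\Delta_jf$ for $j\ge0$ and to $\Delta_{\le j-2}f\,\Delta_jg$.

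\smallskip\noindent{\bf(F2)} (\cite[Chapters 3 and 5]{Lu}, \cite{LR}.) Let $\cL=\frac12A:\nabla^2+B\cdot\nabla$ be uniformly elliptic with $A,B\in C_b^\beta$. Then
\[
\|\ee^{t\cL}f\|_{s'}\le Ct^{-(s'-s)/2}\|f\|_s,\qquad0\le s\le s'\le2+\beta,\quad0<t\le T,
\]
where $C$ depends only on $d,\beta,s,s',T$, the ellipticity constant and $\|A\|_\beta+\|B\|_\beta$. For large $\lambda$, the resolvent $(\lambda-\cL)^{-1}$ maps $C_b^\beta$ to $C_b^{2+\beta}$, and $\|\nabla(\lambda-\cL)^{-1}f\|_0\le C\lambda^{-1/2}\|f\|_0$.

\smallskip
Section~\ref{sec:res} contains the statements. Section~\ref{sec:dec} constructs the corrector. Sections~\ref{sec:slow} and~\ref{sec:fast} treat the slow and the fast component, and Section~\ref{sec:proof} proves the upper and lower bounds.

\section{Assumptions and main results}\label{sec:res}

The following conditions are in force from now on.

\smallskip\noindent{\bf(A1)} There are $\lambda_\gamma,\lambda_\sigma>0$ with $\frac12(\gamma+\gamma^*)\ge\lambda_\gamma\Id$ and $\sigma\sigma^*\ge\lambda_\sigma\Id$ on $\R^d$.

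\smallskip\noindent{\bf(A2)} For some $\beta\in(0,1)$, $F\in C_b^\beta$ and $\gamma,\sigma\in C_b^{1+\beta}$.

\smallskip
We set $\kappa:=\lambda_\gamma/2$. System \eqref{eq:xv} has a weak solution, unique in law. Indeed, for $F=0$ its coefficients are locally Lipschitz with linear growth, and $F$ is added by Girsanov's theorem because $\sigma^{-1}F$ is bounded. We take any solution $(X,V,W)$, with filtration $(\cF_t)$, and let $\bar X$ be the unique strong solution \cite{Ve} of \eqref{eq:over} driven by the same $W$.

\subsection{The effective coefficients and the slow limit}

Let $\sS_i(x)$ be the symmetric part of the matrix $(\partial_j(\gamma^{-1})_{ik}(x))_{j,k}$. For a matrix $Q$, let $\sS:Q=Q:\sS$ be the vector with entries $\sS_i:Q$. Thus $B=\gamma^{-1}F+\sS:M$. Following \cite{LXYZ}, put $\zeta^x:=\cN(0,M(x))$ and
\begin{equation}\label{eq:Q}
\begin{gathered}
P_i:=\int_0^\infty\ee^{-r\gamma^*}\sS_i\,\ee^{-r\gamma}\dif r,\qquad(\cR v)_{ij}:=\big(\nabla a[\gamma^{-1}v]\big)_{ij}-2(v^*P_i\sigma)_j,\\
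\cQ(x):=\int(\cR(x)v)(\cR(x)v)^*\,\zeta^x(\dif v).
\end{gathered}
\end{equation}
Write $A:=aa^*$. Since $M=\int_0^\infty\ee^{-r\gamma}\sigma\sigma^*\ee^{-r\gamma^*}\dif r$, the matrices $A,M,N$ belong to $C_b^{1+\beta}$ and are uniformly positive definite, while $B,\sS,\cR,\cQ\in C_b^\beta$.

Let $\cL$ be the generator of $\bar X$. By {\bf(F2)} we can fix $\lambda$ so that $U:=(\lambda-\cL)^{-1}B\in C_b^{2+\beta}$ satisfies $\|\nabla U\|_0\le1/2$. Set
\[
\Theta(x):=x+U(x),\qquad K:=\nabla\Theta.
\]
Then $\cL\Theta=\lambda U$ and $K,K^{-1}\in C_b^{1+\beta}$. The coefficients
\[
\mathsf b:=\lambda\nabla U\,K^{-1},\qquad\mathsf c[\eta]:=\nabla(Ka)[K^{-1}\eta]
\]
are of class $C_b^\beta$ in $x$. We define $\bar Y_t:=K^{-1}(\bar X_t)\bar\eta_t$, where $\bar\eta$ solves the linear equation
\begin{equation}\label{eq:limit}
\dif\bar\eta_t=\mathsf b(\bar X_t)\bar\eta_t\dif t+\mathsf c(\bar X_t)[\bar\eta_t]\dif W_t+(K\cQ^{1/2})(\bar X_t)\dif\tilde W_t,\qquad\bar\eta_0=0.
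\end{equation}

\begin{remark}[Consistency with the smooth case]
Under \eqref{eq:old} this $\bar Y$ is the solution of \eqref{eq:oldY}. In that case $U\in C_b^3$, and differentiating $\cL\Theta=\lambda U$ in a direction $y$ gives
\[
(\cL K)y+K\nabla B\,y+\nabla^2\Theta:(\nabla a[y]a^*)=\lambda\nabla U\,y.
\]
By It\^o's formula, $K(\bar X)$ times the solution of \eqref{eq:oldY} therefore solves \eqref{eq:limit}.
\end{remark}

\subsection{Main theorems}

For distinct positive times $t_1,\dots,t_m$ let
\[
\bar Z_{t_i}:=\bar Y_{t_i}+N^{1/2}(\bar X_{t_i})\xi_i,
\]
where $\xi_1,\dots,\xi_m$ are independent $\cN(0,\Id)$ vectors, independent of $(W,\tilde W)$.

\begin{theorem}\label{thm:main}
Assume {\bf(A1)} and {\bf(A2)}. For every $T>0$ and $m\ge1$ there is $C>0$ such that, for all $\eps\in(0,1)$ and $0=t_0<t_1<\dots<t_m\le T$,
\[
\big\|\Law(Z^\eps_{t_1},\dots,Z^\eps_{t_m})-\Law(\bar Z_{t_1},\dots,\bar Z_{t_m})\big\|_{\TV}\le C\Big(R_\eps+\sum_{i=1}^m\ee^{-\kappa(t_i-t_{i-1})/\eps}\Big),
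\]
where $R_\eps$ is given by \eqref{eq:rate}.
\end{theorem}

\begin{theorem}\label{thm:sharp}
Let $d=1$, $\gamma=\sigma=1$, $x_0=v_0=0$ and $t>0$. Put $D_\eps:=\|\Law(Z^\eps_t)-\Law(\bar Z_t)\|_{\TV}$.
\begin{enumerate}[(i)]
\item If $F\equiv1$, then $\liminf_{\eps\to0}\eps^{-1/2}D_\eps>0$.
\item If $0<\beta<1/2$ and $F(x)=\sum_{n\ge0}2^{-n\beta}\cos(2^nx)\in C_b^\beta$, then $\liminf_{\eps\to0}\eps^{-\beta}D_\eps>0$.
\end{enumerate}
\end{theorem}

\begin{remark}[Comparison of rates]
Coefficients satisfying \eqref{eq:old} satisfy {\bf(A2)} with exponent $3/4$, so Theorem~\ref{thm:main} gives the rate $\sqrt\eps$ for all of them. Theorem~\ref{thm:sharp}(i) confirms the expectation in \cite{LXYZ} that this order cannot be improved. Independent copies of the examples give the same lower bounds in every dimension.
\end{remark}

\begin{remark}[Structure of the limit]
By Theorem~\ref{thm:main}, the law of $(\bar Z_{t_i})_i$ does not depend on the choice of $\lambda$. Given $(W,\tilde W)$, the increment $\bar Z_t-\bar Z_s$ is Gaussian with covariance $N(\bar X_t)+N(\bar X_s)\ge c\Id$, however close $s\ne t$ are. Hence the lack of tightness in $C([0,T];\R^d)$ pointed out in \cite{LXYZ} occurs for all admissible coefficients.
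\end{remark}

\section{Corrected decomposition and preliminary estimates}\label{sec:dec}

We treat the frozen coefficients as an independent variable. The map $\theta(x):=(\gamma(x),\sigma\sigma^*(x))$ is in $C_b^{1+\beta}$. For large $C_0$ it takes values in the compact convex set
\[
\mathbb K:=\big\{\theta=(\gamma,\Lambda):\ \tfrac12(\gamma+\gamma^*)\ge\lambda_\gamma\Id,\ \Lambda=\Lambda^*\ge\lambda_\sigma\Id,\ |\gamma|+|\Lambda|\le C_0\big\}.
\]
When $\theta\in\mathbb K$ is a variable, $\gamma,A,M,N$ denote the corresponding smooth functions of $\theta$. The frozen system on the fast time scale is
\[
\dif\mathsf V_r=-\gamma\mathsf V_r\dif r+\Lambda^{1/2}\dif W_r,\qquad\mathsf V_0=v,\qquad\Xi_r=\int_0^r\mathsf V_s\dif s.
\]
The generator of $\mathsf V$ is $\cL^\theta_0=-\gamma v\cdot\nabla_v+\frac12\Lambda:\nabla_v^2$. Put $E_r:=\ee^{-r\gamma}$ and $L_r:=\gamma^{-1}(\Id-E_r)$. The pair $(\mathsf V_r,\Xi_r)$ is Gaussian with mean $(E_rv,L_rv)$ and covariance blocks
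\[
M_r=\int_0^rE_s\Lambda E_s^*\dif s,\qquad C_r=\int_0^rE_s\Lambda L_s^*\dif s,\qquad\Sigma_r=\int_0^rL_s\Lambda L_s^*\dif s.
\]

\begin{lemma}\label{lem:gauss}
Let $\varsigma_r:=r\wedge r^3$, and let $\partial$ be a derivative in $\theta$ of fixed order, possibly zero. Uniformly on $\mathbb K$,
\begin{gather*}
|\partial E_r|+|\partial(L_r-\gamma^{-1})|+|\partial(M_r-M)|\lesssim\ee^{-\kappa r},\qquad|\partial(\Sigma_r-rA)|\lesssim1,\\
|\partial L_r|\lesssim r\wedge1,\qquad|\partial C_r|\lesssim(r\wedge1)^2,\qquad|\partial\Sigma_r|\lesssim\varsigma_r,\qquad\Sigma_r\ge c\varsigma_r\Id.
\end{gather*}
For $r\ge1$, the conditional covariance of $\Xi_r$ given $\mathsf V_r$ is at least $cr\Id$.
\end{lemma}

\begin{proof}
By Duhamel's formula, a derivative of $E_r$ of order $k$ is bounded by $Cr^k\ee^{-\lambda_\gamma r}$. The upper bounds follow by integration. For $e\in\R^d$ and $e':=\gamma^{-*}e$ we have $|L_s^*e|=|e'-E_s^*e'|\ge(1-\ee^{-\lambda_\gamma s})|e'|$, which gives the lower bound on $\Sigma_r$.

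The conditional variance of $e\cdot\Xi_r$ is $\min_b\operatorname{Var}(e\cdot\Xi_r-b\cdot\mathsf V_r)\ge\lambda_\sigma\min_b\int_0^r|e'-E_s^*b|^2\dif s$. The quadratic form $(e',b)\mapsto\int_0^1|e'-E_s^*b|^2\dif s$ is positive definite because $\gamma$ is invertible, and uniformly so by compactness. Using this on each of $\lfloor r\rfloor$ unit intervals proves the last claim.
\end{proof}

It\^o's formula and \eqref{eq:xv} give
\begin{equation}\label{eq:hat}
\begin{aligned}
\dif\hat X_t&=\big[(\gamma^{-1}F)(X_t)+\sS(X_t):V_tV_t^*\big]\dif t+a(X_t)\dif W_t\\
&=\big[B(\hat X_t)+g(X_t,V_t,\theta(X_t))\big]\dif t+a(X_t)\dif W_t,
\end{aligned}
\end{equation}
where
\[
g(x,v,\theta):=B(x)-B(x+\delta\gamma^{-1}v)+\sS(x):(vv^*-M).
\]
To remove $g$, we introduce the corrector
\begin{equation}\label{eq:chi}
\chi(x,v,\theta):=\int_0^\infty\ee^{-\eps r}g_r(x,v,\theta)\dif r,\qquad g_r(x,v,\theta):=\E g(x+\delta\Xi_r,\mathsf V_r,\theta).
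\end{equation}
We split it as $\chi=\chi_0+\chi_1$, where
\[
\chi_0(x,v,\theta):=\int_0^\infty\sS(x):Q_r\,\dif r,\qquad Q_r:=M_r-M+E_rvv^*E_r^*.
\]
The function $\chi_0$ is an even quadratic polynomial in $v$. It is smooth in $\theta$ and $C_b^\beta$ in $x$. By \eqref{eq:Q},
\begin{equation}\label{eq:chi0}
\nabla a(x)[\gamma^{-1}(x)v]-\nabla_v\chi_0(x,v,\theta(x))\sigma(x)=\cR(x)v.
\end{equation}

\begin{lemma}\label{lem:chi}
Let $\partial$ be a derivative in $(v,\theta)$ of order at most two. Then
\begin{align}
\|\partial\Delta_j\chi\|_0+\|\partial\Delta_j\chi_1\|_0&\preceq2^{-j\beta}&&\text{for all }j\ge-1,\label{eq:chia}\\
\|\partial\nabla_v\Delta_j\chi_1\|_0&\preceq\delta2^{j(1-\beta)}&&\text{if }\delta2^j\le1.\label{eq:chib}
\end{align}
\end{lemma}

\begin{proof}
Let $D:=\delta\nabla_x$ and $\sT(m,\Sigma)f(x):=\int f(x+\delta z)\,\cN(m,\Sigma)(\dif z)$. Put $\sT_r:=\sT(L_rv,\Sigma_r)$ and $\hat\sT_r:=\sT(\gamma^{-1}v,rA)$. Since $\Xi_r+\gamma^{-1}\mathsf V_r$ has law $\cN(\gamma^{-1}v,rA)$, Gaussian integration by parts yields
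\begin{equation}\label{eq:gr}
g_r=(\sT_r-\hat\sT_r)B+\big[Q_r+2(E_rv)(C_rD)^*+(C_rD)(C_rD)^*\big]:\sT_r\sS.
\end{equation}
All these operators commute with $\Delta_j$, and $\|\Delta_jB\|_0+\|\Delta_j\sS\|_0\lesssim2^{-j\beta}$. Set $\omega:=\delta2^j$. By {\bf(F1)}, on the $j$th block $D$ has norm $\lesssim\omega$. The operator $\sT(m,\Sigma)$ is a contraction, and has norm $\lesssim\ee^{-c\omega^2s}$ if $\Sigma\ge s\Id$ and $j\ge0$. Derivatives in a parameter are computed from
\begin{equation}\label{eq:dT}
\sT(m,\Sigma)'=\big(m'\cdot D+\tfrac12\Sigma':D^2\big)\sT(m,\Sigma).
\end{equation}
Since $\|\partial\Delta_j\chi_0\|_0\preceq2^{-j\beta}$, it suffices to prove \eqref{eq:chia} for one of $\chi,\chi_1$.

\smallskip\noindent\emph{Step 1: High frequencies, $\omega>1$.}
By Lemma~\ref{lem:gauss}, each factor $C_rD$ or $\Sigma_r':D^2$, with or without further derivatives, costs at most $C(1+\omega^2\varsigma_r)$. These factors are absorbed by $\ee^{-c\omega^2\varsigma_r}$ after decreasing $c$. In the same way, the factors $rA':D^2$ arising from $\hat\sT_r$ are absorbed by $\ee^{-c\omega^2r}$. At most two factors $m'\cdot D$ occur. Each has norm $\preceq\omega(r\wedge1)$ for $\sT_r$ and $\preceq\omega$ for $\hat\sT_r$. Therefore
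\[
\|\partial\Delta_jg_r\|_0\preceq2^{-j\beta}\Big[\big(1+\omega^2(r\wedge1)^2\big)\ee^{-c\omega^2\varsigma_r}+\omega^2\ee^{-c\omega^2r}\Big].
\]
The integral of the bracket over $r>0$ is bounded uniformly in $\omega>1$. This proves \eqref{eq:chia}.

\smallskip\noindent\emph{Step 2: Low frequencies, $\omega\le1$.}
Let $\bar\sT_r$ be the average of $\sT(m,\Sigma)$ along the segment from $(\gamma^{-1}v,rA)$ to $(L_rv,\Sigma_r)$. By \eqref{eq:gr} and \eqref{eq:dT}, $\chi_1=\int_0^\infty(I^1_r+I^2_r+I^3_r)\dif r$, where
\begin{align*}
I^1_r&=Q_r:(\ee^{-\eps r}\sT_r-1)\sS,\\
I^2_r&=\ee^{-\eps r}\big[\big((L_r-\gamma^{-1})v\big)\cdot D\,\bar\sT_rB+2(E_rv)(C_rD)^*:\sT_r\sS\big],\\
I^3_r&=\ee^{-\eps r}\big[\tfrac12(\Sigma_r-rA):D^2\,\bar\sT_rB+(C_rD)(C_rD)^*:\sT_r\sS\big].
\end{align*}
The covariances on the segment are at least $c(r-1)\Id$. Moreover $\eps\le4\omega^2$, with equality for $j=-1$. Hence, on the $j$th block, $\ee^{-\eps r}\sT_r$, $\ee^{-\eps r}\bar\sT_r$ and their derivatives in $(v,\theta)$ have norm $\preceq\ee^{-c\omega^2r}$. A derivative involving $v$ has norm $\preceq\omega\ee^{-c\omega^2r}$, because only the mean depends on $v$. Also, by \eqref{eq:dT}, the operator $\ee^{-\eps r}\sT_r-1$ and its derivatives of order at most three have norm $\preceq\omega(1+r)^3$.

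It follows that the $j$th blocks of $I^1_r$, $I^2_r$ and their derivatives of order at most three are $\preceq2^{-j\beta}\omega(1+r)^3\ee^{-\kappa r}$. The coefficients in $I^3_r$ are bounded together with their derivatives and do not depend on $v$. Thus
\[
\|\partial\Delta_jI^3_r\|_0\preceq2^{-j\beta}\omega^2\ee^{-c\omega^2r},\qquad\|\partial\nabla_v\Delta_jI^3_r\|_0\preceq2^{-j\beta}\omega^3\ee^{-c\omega^2r}.
\]
Integration in $r$ gives \eqref{eq:chia} and \eqref{eq:chib}.
\end{proof}

In particular $|\chi|+|\nabla_v\chi|+|\nabla_\theta\chi|\preceq1$. We define the corrected slow fluctuation by
\begin{equation}\label{eq:eta}
\eta_t:=\frac{\Theta(\bar X_t)-\Theta(\hat X_t)}{\delta}-\delta K(X_t)\chi(X_t,V_t,\theta(X_t)).
\end{equation}
In the next formulas, $g$, $\chi$ and the derivatives of $\chi$ are evaluated at $(X,V,\theta(X))$.

\begin{lemma}\label{lem:eta}
We have $\dif\eta_t=\fb_t\dif t+\fc_t\dif W_t$, where
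\begin{align}
\fb&=\lambda\frac{U(\bar X)-U(\hat X)}\delta-\frac{K(\hat X)-K(X)}\delta\,g+\frac{A(\hat X)-A(X)}{2\delta}:\nabla^2\Theta(\hat X)\notag\\
&\quad-\nabla K(X)[V]\chi-K(X)\Big(\delta\chi+\nabla_v\chi\,F(X)+\nabla_\theta\chi\big[\nabla\theta(X)[V]\big]\Big),\label{eq:b}\\
\fc&=\frac{(Ka)(\bar X)-(Ka)(\hat X)}\delta+K(\hat X)\frac{a(\hat X)-a(X)}\delta-K(X)\nabla_v\chi\,\sigma(X).\label{eq:c}
\end{align}
\end{lemma}

\begin{proof}
By \eqref{eq:chi} and the backward equation of the frozen system, the smooth function $\Delta_{\le n}\chi$ solves
\[
(\delta v\cdot\nabla_x+\cL_0^\theta)\Delta_{\le n}\chi=\eps\Delta_{\le n}\chi-\Delta_{\le n}g.
\]
Apply It\^o's formula to $\Delta_{\le n}\chi(X,V,\theta(X))$, noting that $X$ has $C^1$ paths. Insert this equation and let $n\to\infty$, which \eqref{eq:chia} permits. We obtain
\[
\delta\,\dif\chi=\Big(\delta\chi-\delta^{-1}g+\nabla_v\chi\,F(X)+\nabla_\theta\chi\big[\nabla\theta(X)[V]\big]\Big)\dif t+\nabla_v\chi\,\sigma(X)\dif W.
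\]
Next, $\dif\Theta(\bar X)=\lambda U(\bar X)\dif t+(Ka)(\bar X)\dif W$, and by \eqref{eq:hat},
\[
\dif\Theta(\hat X)=\Big(\lambda U(\hat X)+K(\hat X)g+\tfrac12\big(A(X)-A(\hat X)\big):\nabla^2\Theta(\hat X)\Big)\dif t+K(\hat X)a(X)\dif W.
\]
Together with $\delta\,\dif K(X)=\nabla K(X)[V]\dif t$, these identities give the claim.
\end{proof}

\begin{lemma}\label{lem:mom}
For $0\le s\le t\le T$, the variables $V_t,Y_t,Z_t^\eps,\eta_t,\fb_t,\fc_t$ are $O(1)$. Moreover,
\begin{equation}\label{eq:etaY}
\eta_0=O(\delta),\qquad\eta_t=K(X_t)Y_t+O(\delta)=K(\bar X_t)Y_t+O(\delta),
\end{equation}
and the increments of $X,Y,\eta$ over $[s,t]$ are $O(\sqrt{t-s}+\delta)$.
\end{lemma}

\begin{proof}
For $q\ge2$, It\^o's formula and {\bf(A1)} give $\frac{\dif}{\dif t}\E|V_t|^q\le\eps^{-1}(C_q-c_q\E|V_t|^q)$, so $V_t=O(1)$. The functions $U,K,A,a$ are bounded and Lipschitz, and $\|\nabla U\|_0\le1/2$. Hence, for some $p$,
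\begin{equation}\label{eq:gron}
|\fb|+|\fc|\lesssim|Y|+\jp V^p,\qquad|Y|\le2|\eta|+C\delta\jp V^p.
\end{equation}
Since $Y_0=-\delta\gamma^{-1}(x_0)v_0$, we have $\eta_0=O(\delta)$. For fixed $\eps$ all moments are finite, so the Burkholder--Davis--Gundy and Gronwall inequalities give $\eta_t=O(1)$. The other moment bounds follow from \eqref{eq:gron} and \eqref{eq:dec}. Taylor's formula in \eqref{eq:eta} gives \eqref{eq:etaY}. Finally, $\hat X$ and $\eta$ are It\^o processes with $O(1)$ coefficients, while $X=\hat X+O(\delta)$ and $Y=K^{-1}(X)\eta+O(\delta)$. This gives the bound on the increments.
\end{proof}

\section{Sharp diffusion limit for the slow fluctuation}\label{sec:slow}

In this section and the next we fix $0\le t_*<t\le T$. All test functions may depend measurably on an additional parameter, for which an $\cF_{t_*}$-measurable random vector is substituted. The bounds imposed on them must be uniform in this parameter. The proofs use the dynamics only on $[t_*,t]$, so the parameter behaves as a constant, and we suppress it.

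\subsection{Estimates for oscillatory and centered functions}

Let $w=(v,\theta,y,\eta)$ range over $\R^d\times\mathbb K\times\R^d\times\R^d$, and put $w_t:=(V_t,\theta(X_t),Y_t,\eta_t)$. The functions below may depend on $\eps$.

\begin{definition}
A function $\psi(x,w)$ is \emph{regular} if it is $C^1$ in $w$ and $\|\psi\|_\beta+\|\nabla_w\psi\|_0\preceq1$. A function $\rho(x,w)$, bounded and continuous in $x$, is \emph{oscillatory} if its blocks are $C^1$ in $w$ and
\[
\|\Delta_j\rho\|_0\preceq2^{-j\beta}(1\wedge\delta2^j),\qquad\|\nabla_w\Delta_j\rho\|_0\preceq\delta2^{j(1-\beta)},\qquad j\ge-1.
\]
\end{definition}

Regular functions form an algebra. An oscillatory function satisfies $\|\rho\|_0\preceq\delta^\beta=\eps^{\beta/2}$. The next proposition shows that its expectation is much smaller than this.

\begin{proposition}\label{prop:flu}
(i) If $\psi$ is regular and $\rho$ is oscillatory, then
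\[
|\E(\psi\rho)(X_t,w_t)|\lesssim R_\eps+\delta(t-t_*)^{-1/2}.
\]
(ii) Let $H(x,\eta,v)=\sum_{|\alpha|\le3}f_\alpha(x,\eta)v^\alpha$, where the $f_\alpha$ are $C^2$ in $\eta$ and $\|\nabla_\eta^kf_\alpha\|_\beta\preceq1$ for $k\le2$. If $\int H(x,\eta,v)\zeta^x(\dif v)=0$ for all $x,\eta$, then $|\E H(X_t,\eta_t,V_t)|$ satisfies the same bound.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:mom} we may assume $t-t_*\ge\eps$.

\smallskip\noindent\emph{Step 1: Freezing on a window.}
Let $\eps\le\tau\le t-t_*$ and $s:=t-\tau$. Let $(\tilde X,\tilde V)$ solve \eqref{eq:xv} on $[s,t]$, starting from $(X_s,V_s)$, with $F,\gamma,\sigma$ replaced by $0,\gamma(X_s),\sigma(X_s)$. Variation of constants gives
\begin{align*}
V_t-\tilde V_t=\int_s^t\ee^{-(t-u)\gamma(X_s)/\eps}\Big[&\delta^{-1}F(X_u)\dif u-\eps^{-1}\big(\gamma(X_u)-\gamma(X_s)\big)V_u\dif u\\
&+\delta^{-1}\big(\sigma(X_u)-\sigma(X_s)\big)\dif W_u\Big].
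\end{align*}
Since $X_u-X_s=O(\sqrt\tau)$, this is $O(\sqrt\tau)$. Furthermore, by \eqref{eq:hat},
\[
\tilde X_t+\delta\gamma^{-1}(X_s)\tilde V_t=\hat X_s+a(X_s)(W_t-W_s)=\hat X_t+O(\tau).
\]
With $\tilde w:=(\tilde V_t,\theta(X_s),Y_s,\eta_s)$, and using $\delta\le\sqrt\tau$, we conclude that
\begin{equation}\label{eq:freeze}
X_t-\tilde X_t=O(\tau),\qquad w_t-\tilde w=O(\sqrt\tau).
\end{equation}
By Lemma~\ref{lem:gauss} with $r=\tau/\eps$, the law of $\tilde X_t$ given $\cF_s$ and $\tilde V_t$ is Gaussian with covariance at least $c\tau\Id$.

Suppose that $G(\cdot,w)$ has spectrum in $2^j$ times a fixed annulus, with $\|G\|_0\preceq\alpha_0$ and $\|\nabla_wG\|_0\preceq\alpha_1$. Then {\bf(F1)} gives $|\E G(\tilde X_t,\tilde w)|\lesssim\alpha_0\ee^{-c\tau4^j}$ and $\|\nabla_xG\|_0\preceq2^j\alpha_0$. By \eqref{eq:freeze} and the mean value theorem,
\begin{equation}\label{eq:window}
|\E G(X_t,w_t)|\lesssim\alpha_0\ee^{-c\tau4^j}+\min\big\{\alpha_0,\ \tau2^j\alpha_0+\sqrt\tau\,\alpha_1\big\}.
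\end{equation}

\smallskip\noindent\emph{Step 2: Proof of (i).}
Put $G_j:=\Delta_{\le j-2}\psi\,\Delta_j\rho$ for $j\ge1$. Then
\[
\Big\|\psi\rho-\sum_{j\ge1}G_j\Big\|_0\le\sum_{j\ge-1}\|\psi-\Delta_{\le j-2}\psi\|_0\|\Delta_j\rho\|_0\preceq\sum_{j\ge-1}2^{-2j\beta}(1\wedge\delta2^j)\lesssim R_\eps.
\]
For $G_j$ we can take $\alpha_0=2^{-j\beta}(1\wedge\delta2^j)$ and $\alpha_1=\delta2^{j(1-\beta)}$. Choose
\[
\tau_j:=\max\{\eps,2^{-j(2-\beta/2)}\}.
\]
If $\tau_j>t-t_*$, then $2^{j(2-\beta/2)}<(t-t_*)^{-1}$. The sum of $\alpha_0$ over these $j$ is $\lesssim\delta(t-t_*)^{-1/2}$, because $(1-\beta)/(2-\beta/2)\le1/2$.

For the other $j$ we use \eqref{eq:window} with $\tau=\tau_j$. The first term is at most $\delta2^j\exp(-c2^{j\beta/2})$, whose sum is $\lesssim\delta$. If $\tau_j>\eps$, the second term is $\lesssim\delta2^{-j\beta/2}$, whose sum is again $\lesssim\delta$. If $\tau_j=\eps$, it is $\lesssim\min\{2^{-j\beta},\eps2^{j(1-\beta)}\}$, whose sum is $\lesssim\eps^\beta$. Since $\delta+\eps^\beta\lesssim R_\eps$, part (i) follows.

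\smallskip\noindent\emph{Step 3: Proof of (ii).}
Let $p_r(v,\theta):=\E\mathsf V_r^\alpha-\int u^\alpha\,\cN(0,M)(\dif u)$. By the centering condition, $H$ is a sum of terms $f(x,\eta)p_0(v,\theta(x))$ with $f=f_\alpha$. The polynomial $p_r$ solves $\partial_rp_r=\cL_0^\theta p_r$. By Lemma~\ref{lem:gauss}, it is $\preceq\ee^{-\kappa r}$ together with its derivatives in $(v,\theta)$. Define
\begin{equation}\label{eq:fdelta}
f^\delta:=\Delta_{\le J}f,\qquad\text{where }2^J\le\delta^{-1}<2^{J+1}.
\end{equation}
By {\bf(F1)}, both $f-f^\delta$ and $\delta\nabla_xf^\delta$ are oscillatory. So (i) applies to $(f-f^\delta)p_0$.

For the remaining part, apply It\^o's formula on $[t_*,t]$ to $f^\delta(X_s,\eta_s)p_r(V_s,\theta(X_s))$ with $r=(t-s)/\eps$. The term $\eps^{-1}\cL_0^\theta p_r$ cancels the time derivative, and the drift equals
\[
\eps^{-1}\big(\delta\nabla_xf^\delta(X_s,\eta_s)\cdot V_s\big)p_r(V_s,\theta(X_s))+O(\delta^{-1}\ee^{-\kappa r}).
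\]
The function $\ee^{\kappa r}vp_r$ is regular uniformly in $r$. Using (i) at time $s$, we get
\begin{align*}
|\E f^\delta(X_t,\eta_t)p_0(V_t,\theta(X_t))|&\lesssim\ee^{-\kappa(t-t_*)/\eps}+\frac1\eps\int_{t_*}^t\ee^{-\kappa(t-s)/\eps}\Big(R_\eps+\frac\delta{\sqrt{s-t_*}}\Big)\dif s\\
&\lesssim R_\eps+\delta(t-t_*)^{-1/2}.
\end{align*}
The last step follows by splitting the integral at the midpoint.
\end{proof}

For random variables at a given time we write $\alpha\equiv\alpha'$ if $\alpha-\alpha'$ equals $O(R_\eps)$ plus a fixed finite sum of terms $(\psi\rho)(X,w)$, with $\psi$ regular and $\rho$ oscillatory. The product of two oscillatory functions contributes $O(\eps^\beta)$. Therefore, for regular $\psi,\psi'$,
\begin{equation}\label{eq:prod}
\alpha\equiv\psi(X,w),\quad\alpha'\equiv\psi'(X,w)\qquad\Longrightarrow\qquad\alpha\alpha'\equiv(\psi\psi')(X,w).
\end{equation}

\begin{lemma}\label{lem:exp}
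If $\|f(\cdot,\eta)\|_\beta+\|\nabla_\eta f(\cdot,\eta)\|_\beta\preceq1$, then $f(\bar X,\eta)\equiv f(\hat X,\eta)\equiv f(X,\eta)$. Moreover,
\[
\fb\equiv\mathsf b(X)\eta+\mathsf o(X,V),\qquad\fc\equiv\mathsf c(X)[\eta]+K(X)\cR(X)V,
\]
where $\mathsf o(x,v)$ is an odd polynomial in $v$ of degree at most three, whose coefficients are bounded in $C_b^\beta$ uniformly in $\eps$.
\end{lemma}

\begin{proof}
Both $\hat X$ and $\bar X$ have the form $X+\delta\ell(w)$, with $\ell=\gamma^{-1}v$ and $\ell=y+\gamma^{-1}v$ respectively. Since $\Delta_j$ commutes with translations, {\bf(F1)} shows that $f(x+s\delta\ell(w),\eta)-f(x,\eta)$ is oscillatory, uniformly in $s\in[0,1]$. This proves the first claim. For $h\in C_b^{1+\beta}$, take $f=\nabla h$ and integrate in $s$ to get
\begin{equation}\label{eq:quot}
\frac{h(\hat X)-h(X)}\delta\equiv\nabla h(X)[\gamma^{-1}(X)V],\qquad\frac{h(\bar X)-h(\hat X)}\delta\equiv\nabla h(X)[Y]\equiv\nabla h(X)[K^{-1}(X)\eta].
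\end{equation}

The functions
\begin{equation}\label{eq:chiosc}
\nabla_v\chi_1,\qquad\chi_1-\chi_1|_{v=0},\qquad\nabla_\theta\chi_1-\nabla_\theta\chi_1|_{v=0}
\end{equation}
are oscillatory: use \eqref{eq:chia} when $\delta2^j>1$, and \eqref{eq:chib} with the mean value theorem in $v$ otherwise. By \eqref{eq:chia}, the maps $x\mapsto\chi_1(x,0,\theta(x))$ and $x\mapsto\nabla_\theta\chi_1(x,0,\theta(x))$ are bounded in $C_b^\beta$. Hence $\nabla_v\chi\equiv\nabla_v\chi_0$, which is linear in $V$. Likewise, each of $\chi$, $\nabla_\theta\chi$ and $g$ is equivalent to an even quadratic polynomial in $V$, with coefficients that are uniformly $C_b^\beta$ functions of $X$.

Insert these relations in \eqref{eq:b}, using \eqref{eq:prod} and \eqref{eq:quot}. The first term becomes $\mathsf b(X)\eta$, the term $\delta K\chi$ is $O(\delta)$, and all other terms become odd in $V$. The expansion of $\fc$ follows in the same way from \eqref{eq:c} and \eqref{eq:chi0}.
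\end{proof}

\subsection{The Kolmogorov equation of the limit}

The generator of $(\bar X,\bar\eta)$ is $\cL+\cK$, where
\[
\cK=\mathsf b\eta\cdot\nabla_\eta+a\,\mathsf c[\eta]^*:\nabla^2_{x\eta}+\tfrac12\big(\mathsf c[\eta]\mathsf c[\eta]^*+K\cQ K^*\big):\nabla^2_\eta.
\]
Let $\cP_t$ be its semigroup. Let $\cT$ be the space of functions $\phi(x,\eta)$, smooth in $\eta$, such that
\[
\|\nabla_\eta^k\phi(\cdot,\eta)\|_{1+\beta}\le C_k\jp\eta^{p_k}\qquad\text{for every }k\ge0.
\]
A subset of $\cT$ is \emph{bounded} if the same $C_k,p_k$ serve for all its elements. All estimates below are uniform over bounded subsets.

\begin{lemma}\label{lem:kol}
For $\phi\in\cT$, the family $(\cP_s\phi)_{s\le T}$ is bounded in $\cT$. Moreover, there are functions $u_n(s,x,\eta)$ of class $C^{1,2}$ and numbers $e_n\to0$ such that $(u_n(s))_{n,\,s\le T}$ is bounded in $\cT$ and
\[
|u_n(s)-\cP_s\phi|\preceq e_n,\qquad|(\partial_s-\cL-\cK)u_n(s)|\preceq e_ns^{-1/2}.
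\]
\end{lemma}

\begin{proof}
\emph{Step 1: Approximation.}
By \eqref{eq:Q}, $K\cQ K^*=\mathsf q\mathsf q^*$ for the $d\times d^2$ matrix $\mathsf q_{i,(j,k)}=\sum_{i',l}K_{ii'}\cR_{i'jl}(M^{1/2})_{lk}$, where $(\cR v)_{ij}=\sum_l\cR_{ijl}v_l$. Thus $\mathsf q\in C_b^\beta$. Mollify $B,a,\mathsf b,\mathsf c,\mathsf q,\phi$ in $x$ at scale $1/n$, with $n$ so large that uniform ellipticity is preserved. Denote the resulting operators and datum by $\cL_n,\cK_n,\phi_n$, and let $u_n$ be the expectation of $\phi_n$ along the resulting diffusion.

The second component of this diffusion has the form $J^x_s\eta+I^x_s$, and the moments of $J^x_s,I^x_s$ are bounded uniformly in $n,x,s$. The derivatives in $x$ of these processes, and of the first component, solve triangular linear systems. Their moments are bounded uniformly in $x,s$ for each $n$. Consequently $u_n$ is a classical solution of $\partial_su_n=(\cL_n+\cK_n)u_n$, smooth in $(x,\eta)$, and
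\begin{equation}\label{eq:apriori}
\|\nabla_\eta^ku_n\|_0\le C_k'\jp\eta^{p'_k},\qquad\|\nabla_\eta^ku_n\|_2\le C_{k,n}\jp\eta^{p'_k},
\end{equation}
where $C_k'$ and $p'_k$ do not depend on $n$.

\smallskip\noindent\emph{Step 2: An interpolation inequality.}
Fix an integer $l$ with $(l-1)\beta\ge4$. For every integer $J\ge0$,
\begin{equation}\label{eq:interp}
\|\nabla_x\nabla_\eta f(\cdot,\eta)\|_0\lesssim\sup_{|\eta'-\eta|\le1}\Big(2^{-J\beta/2}\|f(\cdot,\eta')\|_{1+\beta}+2^J\max_{i\le l}\|\nabla_\eta^if(\cdot,\eta')\|_0\Big).
\end{equation}
For $\Delta_{\le J}f$ this follows from {\bf(F1)}. For $j>J$, apply to $\Delta_jf$ the elementary inequality $|\nabla_\eta f|\lesssim h^{-1}\sup|f|+h^{l-1}\sup|\nabla_\eta^lf|$, with suprema over the ball of radius $h=2^{-j\beta/2}$ around $\eta$. It gives
\[
\|\nabla_x\nabla_\eta\Delta_jf\|_0\lesssim2^{-j\beta/2}\sup\|f\|_{1+\beta}+2^{-j}\sup\|\nabla_\eta^lf\|_0.
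\]
Summing over $j>J$ proves \eqref{eq:interp}.

\smallskip\noindent\emph{Step 3: Uniform bounds.}
Fix $k$ and put $\Gamma(\eta):=\sup_{s\le T}\max_{|\alpha|\le k}\|\partial_\eta^\alpha u_n(s,\cdot,\eta)\|_{1+\beta}$. For fixed $\eta$,
\begin{equation}\label{eq:duh}
\partial^\alpha_\eta u_n(s)=\ee^{s\cL_n}\partial_\eta^\alpha\phi_n+\int_0^s\ee^{(s-s')\cL_n}\partial_\eta^\alpha\cK_nu_n(s')\dif s'.
\end{equation}
We use {\bf(F2)} from $C_b^0$ to $C_b^{1+\beta}$ in the integral; the singularity is integrable because $\beta<1$. By \eqref{eq:apriori}, only the mixed term of $\cK_n$ needs attention, and
\[
\Gamma(\eta)\lesssim\jp\eta^p+\jp\eta\sup_{s\le T}\max_{|\alpha|\le k}\|\nabla_x\nabla_\eta\partial_\eta^\alpha u_n(s,\cdot,\eta)\|_0.
\]
Given $\nu\in(0,1)$, apply \eqref{eq:interp} with $2^{J\beta/2}\asymp\jp\eta/\nu$. This gives
\[
\Gamma(\eta)\le C\nu\sup_{|\eta'-\eta|\le1}\Gamma(\eta')+C_\nu\jp\eta^{p'},
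\]
where $C,p'$ are independent of $\nu,n$, and $C_\nu$ is independent of $n$. By the second bound in \eqref{eq:apriori}, we may enlarge $p'$, independently of $n$, so that $\sup\jp\eta^{-p'}\Gamma(\eta)<\infty$. Choosing $C\nu2^{p'}\le1/2$ yields $\Gamma(\eta)\le2C_\nu\jp\eta^{p'}$. Hence $(u_n(s))$ is bounded in $\cT$.

\smallskip\noindent\emph{Step 4: Passage to the limit.}
Now $\|\cK_nu_n\|_\beta\preceq1$, so \eqref{eq:duh} and {\bf(F2)} give $\|u_n(s)\|_2\preceq s^{-1/2}$. The mollified coefficients converge uniformly. This proves the bound on $(\partial_s-\cL-\cK)u_n=(\cL_n-\cL+\cK_n-\cK)u_n$. It\^o's formula along the limit diffusion, together with $|\phi_n-\phi|\preceq1/n$, then gives the bound on $u_n(s)-\cP_s\phi$. By the Arzel\`a--Ascoli theorem, $\cP_s\phi$ inherits the bounds of $u_n(s)$ in $\cT$.
\end{proof}

\subsection{Convergence of the slow pair}

\begin{proposition}\label{prop:slow}
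For $\phi\in\cT$,
\[
\big|\E\phi(\bar X_t,\eta_t)-\E\cP_{t-t_*}\phi(\bar X_{t_*},\eta_{t_*})\big|\lesssim R_\eps.
\]
\end{proposition}

\begin{proof}
Apply It\^o's formula to $u_n(t-s,\bar X_s,\eta_s)$ on $[t_*,t]$. By Lemma~\ref{lem:kol}, the difference of expectations equals $\int_{t_*}^t\E\mathcal D_s\dif s$, up to an error that vanishes as $n\to\infty$. Here
\[
\mathcal D=\nabla_\eta u_n\cdot(\fb-\mathsf b\eta)+\nabla^2_{x\eta}u_n:a(\fc-\mathsf c[\eta])^*+\tfrac12\nabla^2_\eta u_n:\big(\fc\fc^*-\mathsf c[\eta]\mathsf c[\eta]^*-K\cQ K^*\big),
\]
with all functions of $x$ evaluated at $\bar X_s$. Lemma~\ref{lem:exp} and \eqref{eq:prod} show that $\mathcal D_s\equiv H_s(X_s,\eta_s,V_s)$, uniformly in $n$ and $s$, where
\begin{align*}
H_s&=\nabla_\eta u_n\cdot\mathsf o+\nabla^2_{x\eta}u_n:a(K\cR v)^*+\nabla_\eta^2u_n:\mathsf c[\eta](K\cR v)^*\\
&\quad+\tfrac12\nabla^2_\eta u_n:K\big((\cR v)(\cR v)^*-\cQ\big)K^*.
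\end{align*}
The first three terms are odd in $v$, and the last is centered under $\zeta^x$ by \eqref{eq:Q}. The coefficients of $H_s$ satisfy the bounds of Proposition~\ref{prop:flu}(ii), because $(u_n(s))$ is bounded in $\cT$. The two parts of that proposition give $|\E\mathcal D_s|\lesssim R_\eps+\delta(s-t_*)^{-1/2}$. We integrate in $s$ and let $n\to\infty$.
\end{proof}

\section{Equilibrium of the fast component in total variation}\label{sec:fast}

For a function $\varphi(z,x,\eta)$ define
\[
\mathcal G(m,\Sigma;x,\eta):=\int\varphi(z,x,\eta)\,\cN(m,\Sigma)(\dif z),\qquad\Pi\varphi(x,\eta):=\mathcal G\big(K^{-1}(x)\eta,N(x);x,\eta\big).
\]
The constant in the next proposition does not involve any modulus of continuity in $z$.

\begin{proposition}\label{prop:fast}
Let $\varphi$ be continuous, and suppose that $\{\varphi(z,\cdot,\cdot):z\in\R^d\}$ is bounded in $\cT$. Then $\Pi\varphi\in\cT$ and
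\[
\big|\E\varphi(Z^\eps_t,\bar X_t,\eta_t)-\E\Pi\varphi(\bar X_t,\eta_t)\big|\lesssim\delta+\ee^{-\kappa(t-t_*)/\eps}.
\]
Both the bounds of $\Pi\varphi$ in $\cT$ and the constant depend on $\varphi$ only through its bounds in $\cT$.
\end{proposition}

\begin{proof}
\emph{Step 1: Gaussian estimates.}
If $\Sigma\ge s\Id$, the derivative $\nabla_m^i\nabla_\Sigma^l$ of the density of $\cN(m,\Sigma)$ has $L^1$ norm $\lesssim s^{-i/2-l}$. Since $K^{-1},N\in C_b^{1+\beta}$, this proves $\Pi\varphi\in\cT$.

Let $N_r:=\int_0^rE_sAE_s^*\dif s=\gamma^{-1}M_r\gamma^{-*}$. For $\pi=(\theta,y,x,\eta)$ set
\[
\Psi(r,z;\pi):=\mathcal G\big(y+E_r(z-y),N_r;x,\eta\big)-\mathcal G(y,N;x,\eta),
\]
where all matrices are functions of $\theta$. Then
\begin{equation}\label{eq:Psi}
\partial_r\Psi=-\gamma(z-y)\cdot\nabla_z\Psi+\tfrac12A:\nabla_z^2\Psi.
\end{equation}
For $k+|\alpha|\le2$, with at most one derivative in $x$, we have
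\begin{equation}\label{eq:Psibd}
|\nabla_z^k\partial_\pi^\alpha\Psi|\preceq(r\wedge1)^{-k/2}\ee^{-\kappa r}.
\end{equation}
Indeed, for $r\le1$ we have $N_r\ge cr\Id$, while all derivatives of $y+E_r(z-y)$ and $N_r$ that involve $\theta$ or $y$ are $\preceq r$. So only derivatives in $z$ produce a singularity. For $r\ge1$, the covariances are uniformly positive definite, and the arguments of the two copies of $\mathcal G$ differ by $\preceq\ee^{-\kappa r}$, as do their derivatives.

\smallskip\noindent\emph{Step 2: Choice of the parameters.}
For $t_*\le s<t$ put $r:=(t-s)/\eps$ and
\[
\vartheta_s:=\big(\ee^{(t-s)\Delta}\theta\big)(\bar X_s),\qquad\pi_s:=(\vartheta_s,Y_s,X_s,\eta_s).
\]
By convexity, $\vartheta_s\in\mathbb K$. Since $\theta(\cdot)$ is Lipschitz,
\begin{equation}\label{eq:vartheta}
|\vartheta_s-\theta(\bar X_s)|\lesssim\delta\sqrt r,\qquad\vartheta_s-\theta(X_s)=O\big(\delta(1+\sqrt r)\big).
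\end{equation}
For the same reason, the It\^o process $\vartheta$ has a bounded diffusion coefficient and a drift $\lesssim(t-s)^{-1/2}=\delta^{-1}r^{-1/2}$. By \eqref{eq:hat} and Lemma~\ref{lem:mom}, $Y$ has drift $O(\delta^{-1})$ and diffusion coefficient $\delta^{-1}(a(\bar X)-a(X))=O(1)$. Thus $\pi$ has drift $O(\delta^{-1}(1+r^{-1/2}))$ and diffusion coefficient $O(1)$. Its $x$-component has $C^1$ paths. Finally, by \eqref{eq:dec},
\[
\dif Z^\eps_s=\big[\delta^{-1}B(\bar X_s)-\eps^{-1}\gamma(X_s)(Z^\eps_s-Y_s)\big]\dif s+\delta^{-1}a(\bar X_s)\dif W_s.
\]

\smallskip\noindent\emph{Step 3: Interpolation.}
Apply It\^o's formula to $\Psi(r,Z^\eps_s;\pi_s)$ for $s<t$. Let $\gamma_s,A_s$ be the matrices associated with $\vartheta_s$. By \eqref{eq:Psi}, the terms of the drift with a factor $\eps^{-1}$ add up to
\[
\eps^{-1}\big(\gamma_s-\gamma(X_s)\big)(Z^\eps_s-Y_s)\cdot\nabla_z\Psi+\tfrac12\eps^{-1}\big(A(\bar X_s)-A_s\big):\nabla_z^2\Psi.
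\]
The other terms are $O(\delta^{-1})\nabla_z\Psi$, $O(\delta^{-1}(1+r^{-1/2}))\nabla_\pi\Psi$, $O(\delta^{-1})\nabla_z\nabla_\pi\Psi$ and $O(1)\nabla^2_\pi\Psi$; the last two contain no derivative in $x$. By \eqref{eq:Psibd} and \eqref{eq:vartheta}, the whole drift is
\[
O\big(\delta^{-1}(r^{-1/2}+r^{1/2})\ee^{-\kappa r}\big).
\]
Its integral in $s$ is $O(\delta^{-1}\eps)=O(\delta)$. The initial value is $O(\ee^{-\kappa(t-t_*)/\eps})$. As $s\uparrow t$, by continuity of $\varphi$ and the moment bounds, $\Psi(r,Z_s^\eps;\pi_s)$ converges in $L^1$ to
\[
\varphi(Z^\eps_t,X_t,\eta_t)-\mathcal G\big(Y_t,N(\bar X_t);X_t,\eta_t\big).
\]
By Lemma~\ref{lem:mom}, replacing $X_t$ by $\bar X_t$ and $Y_t$ by $K^{-1}(\bar X_t)\eta_t$ changes this expression by $O(\delta)$.
\end{proof}

\section{Proofs of the main theorems}\label{sec:proof}

\begin{proof}[\bf Proof of Theorem~\ref{thm:main}]
Let $\varphi$ be continuous on $\R^{md}$ with $|\varphi|\le1$. Put $\varphi_m(z_1,\dots,z_m,x,\eta):=\varphi(z_1,\dots,z_m)$, and define recursively
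\[
\varphi_{i-1}(z_1,\dots,z_{i-1},\cdot,\cdot):=\cP_{t_i-t_{i-1}}\Pi\big[\varphi_i(z_1,\dots,z_{i-1},\cdot,\cdot,\cdot)\big].
\]
These functions are continuous by dominated convergence. By Lemma~\ref{lem:kol} and Proposition~\ref{prop:fast}, they are bounded in $\cT$ uniformly in the $z$-variables, the times and $\varphi$. Set
\[
\alpha_i:=\E\varphi_i(Z^\eps_{t_1},\dots,Z^\eps_{t_i},\bar X_{t_i},\eta_{t_i}).
\]
Apply Proposition~\ref{prop:fast} and then Proposition~\ref{prop:slow} on $[t_{i-1},t_i]$, with the $\cF_{t_{i-1}}$-measurable parameter $(Z^\eps_{t_1},\dots,Z^\eps_{t_{i-1}})$. This gives
\[
|\alpha_i-\alpha_{i-1}|\lesssim R_\eps+\ee^{-\kappa(t_i-t_{i-1})/\eps}.
\]
We have $\alpha_m=\E\varphi(Z^\eps_{t_1},\dots,Z^\eps_{t_m})$, and $|\alpha_0-\varphi_0(x_0,0)|\lesssim\delta$ by \eqref{eq:etaY}. The Markov property of $(\bar X,\bar\eta)$ shows that $\varphi_0(x_0,0)=\E\varphi(\bar Z_{t_1},\dots,\bar Z_{t_m})$. We sum over $i$ and take the supremum over $\varphi$.
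\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{thm:sharp}]
In both cases $B=F$, $A=1$, $\sS=0$, $\cQ=0$ and $N=1/2$. Hence $\bar Y=0$ and $\bar Z_t\sim\cN(0,1/2)$.

In case (i), $\hat X=\bar X$. So $Z^\eps_t=V_t$ is Gaussian with mean $\delta(1-\ee^{-t/\eps})$ and variance $(1-\ee^{-2t/\eps})/2$. Therefore $\delta^{-1}\E\sin Z_t^\eps\to\ee^{-1/4}$, whereas $\E\sin\bar Z_t=0$.

In case (ii), we show that the slow fluctuation has mean square of exact order $\delta^{2\beta}$, and that the law of $Z_t^\eps$ detects it. Throughout, $\eps$ is sufficiently small.

\smallskip\noindent\emph{Step 1: An upper bound for the slow fluctuation.}
Here $\theta$ is constant and $\chi=\chi_1$. By \eqref{eq:chiosc} and the H\"older continuity of $F$,
\[
|g|+|\partial_v\chi|+|\chi(x,v)-\chi(x,0)|\preceq\delta^\beta.
\]
Let $f:=K'\chi(\cdot,0)$, which is bounded in $C_b^\beta$. By \eqref{eq:b} and \eqref{eq:c},
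\[
|\fb+f(X)V|\lesssim|Y|+\delta^\beta\jp V^p,\qquad|\fc+K(X)\partial_v\chi|\lesssim|Y|.
\]
Define $f^\delta$ by \eqref{eq:fdelta}, so that $\|f-f^\delta\|_0+\delta\|(f^\delta)'\|_0\lesssim\delta^\beta$. Put $\tilde\eta:=\eta-\eps f^\delta(X)V$. We have
\[
\dif\big(\eps f^\delta(X)V\big)=\big[\delta(f^\delta)'(X)V^2+\delta(f^\delta F)(X)-f^\delta(X)V\big]\dif s+\delta f^\delta(X)\dif W.
\]
Together with \eqref{eq:gron}, this gives $\dif\tilde\eta=\tilde\fb\dif s+\tilde\fc\dif W$, where $\tilde\eta_0=O(\delta)$ and
\begin{equation}\label{eq:tilde}
|\tilde\fb|\lesssim|\tilde\eta|+\delta^\beta\jp V^p,\qquad|\tilde\fc+K(X)\partial_v\chi|\lesssim|\tilde\eta|+\delta\jp V^p.
\end{equation}
By the Burkholder--Davis--Gundy and Gronwall inequalities, $\tilde\eta_s=O(\delta^\beta)$ on $[0,t]$.

\smallskip\noindent\emph{Step 2: A lower bound for the corrector.}
Choose $k=2^n$ with $\omega:=\delta k\in[1,2)$. By \eqref{eq:gr}, the $k$th Fourier coefficient of the $2\pi$-periodic function $\chi(\cdot,v)$ is $\frac12k^{-\beta}\mathfrak m(v)$, where
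\[
\mathfrak m(v)=\int_0^\infty\ee^{-\eps r}\big(\ee^{\mathrm i\omega L_rv-\omega^2\Sigma_r/2}-\ee^{\mathrm i\omega v-\omega^2r/2}\big)\dif r,\qquad L_r=1-\ee^{-r}.
\]
Since $\partial_r\Sigma_r=L_r^2$, we have $\int_0^\infty\ee^{-\omega^2r/2}\dif r=\int_0^\infty L_r^2\ee^{-\omega^2\Sigma_r/2}\dif r$. Hence
\[
\mathfrak m'(0)=\mathrm i\omega\int_0^\infty L_r(1-L_r)\ee^{-\omega^2\Sigma_r/2}\dif r+O(\eps).
\]
The integrand is positive, and $\mathfrak m''$ is bounded uniformly in $v$, $\eps$ and $\omega\in[1,2)$. So $|\mathfrak m'(v)|\ge c$ for $|v|\le v_1$, where $c,v_1>0$ do not depend on $\eps$. It follows that
\begin{equation}\label{eq:L1}
\int_0^{2\pi}|\partial_v\chi(x,v)|\dif x\ge c\delta^\beta,\qquad|v|\le v_1.
\end{equation}
Let $\mathbb Q$ be the Girsanov measure on $\cF_t$ under which $W+\int_0^\cdot F(X_s)\dif s$ is a Brownian motion. Its density is bounded in $L^2$ uniformly in $\eps$. Under $\mathbb Q$, the pair $(X_s,V_s)$ is centered Gaussian, and by Lemma~\ref{lem:gauss} its covariance tends to $\operatorname{diag}(s,1/2)$ uniformly for $s\in[t/2,t]$. Its density is therefore bounded below on $[0,2\pi]\times[-v_1,v_1]$. By the Cauchy--Schwarz inequality and \eqref{eq:L1},
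\begin{equation}\label{eq:L2}
\E|\partial_v\chi(X_s,V_s)|^2\ge c\big(\E_{\mathbb Q}|\partial_v\chi(X_s,V_s)|\big)^2\ge c'\delta^{2\beta},\qquad s\in[t/2,t].
\end{equation}

\smallskip\noindent\emph{Step 3: Conclusion.}
Since $K\ge1/2$, the bounds \eqref{eq:tilde} and \eqref{eq:L2} give $\E\tilde\fc_s^2\ge c\delta^{2\beta}-C\E\tilde\eta_s^2-C\delta^2$ on $[t/2,t]$. Young's inequality gives $2\E|\tilde\eta_s\tilde\fb_s|\le\frac c2\delta^{2\beta}+C\E\tilde\eta_s^2$. Thus
\[
\frac{\dif}{\dif s}\E\tilde\eta_s^2\ge\frac c4\delta^{2\beta}-C\E\tilde\eta_s^2\quad\text{on }[t/2,t],\qquad\text{and so}\qquad\E\tilde\eta_t^2\ge c'\delta^{2\beta}.
\]
Put $\upsilon:=\tilde\eta_t/K(\bar X_t)$. Proposition~\ref{prop:fast} with $\varphi(z)=\cos z$ and $t_*=0$ yields $\E\cos Z_t^\eps=\ee^{-1/4}\E\cos\upsilon+O(\delta)$. Using $1-\cos\upsilon\ge\upsilon^2/2-\upsilon^4/24$ and Step 1, we obtain
\[
D_\eps\ge\E\cos\bar Z_t-\E\cos Z^\eps_t\ge c\delta^{2\beta}-C\delta^{4\beta}-C\delta.
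\]
Since $2\beta<1$, the first term dominates as $\eps\to0$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BCD} H. Bahouri, J.-Y. Chemin and R. Danchin, \emph{Fourier Analysis and Nonlinear Partial Differential Equations}, Springer, 2011.

\bibitem{BW1} J. Birrell and J. Wehr, Homogenization of dissipative, noisy, Hamiltonian dynamics, arXiv:1608.08194.

\bibitem{BW2} J. Birrell and J. Wehr, Phase space homogenization of noisy Hamiltonian systems, arXiv:1705.05004.

\bibitem{BW3} J. Birrell and J. Wehr, Langevin equations in the small-mass limit: higher-order approximations, arXiv:1809.01724.

\bibitem{DGL} K. Dareiotis, M. Gerencs\'er and K. L\^e, A central limit theorem for the Euler method for SDEs with irregular drifts, arXiv:2309.16339.

\bibitem{DR} A. Debussche and M. Romito, Existence of densities for the 3D Navier--Stokes equations driven by Gaussian noise, \emph{Probab. Theory Related Fields} 158 (2014).

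\bibitem{FP} N. Fournier and J. Printems, Absolute continuity for some one-dimensional processes, \emph{Bernoulli} 16 (2010).

\bibitem{Fr} M. Freidlin, Some remarks on the Smoluchowski--Kramers approximation, \emph{J. Stat. Phys.} 117 (2004).

\bibitem{HWZ} Z. Hao, M. Wu and X. Zhang, Schauder estimates for nonlocal kinetic equations and applications, \emph{J. Math. Pures Appl.} 140 (2020).

\bibitem{HMVW} S. Hottovy, A. McDaniel, G. Volpe and J. Wehr, The Smoluchowski--Kramers limit of stochastic differential equations with arbitrary state-dependent friction, \emph{Comm. Math. Phys.} 336 (2015).

\bibitem{LXYZ} Y. Li, L. Xie, L. Yang and Q. Zhang, Central limit theorem for the Smoluchowski--Kramers approximation, arXiv:2610.30835.

\bibitem{LR} L. Lorenzi and A. Rhandi, \emph{Semigroups of Bounded Operators and Second-Order Elliptic and Parabolic Partial Differential Equations}, CRC Press, 2021.

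\bibitem{Lu} A. Lunardi, \emph{Analytic Semigroups and Optimal Regularity in Parabolic Problems}, Birkh\"auser, 1995.

\bibitem{RXZ} M. Rousset, Y. Xu and P.-A. Zitt, A weak overdamped limit theorem for Langevin processes, \emph{ALEA Lat. Am. J. Probab. Math. Stat.} 17 (2020), 1--21.

\bibitem{SLD} T. C. Son, D. Q. Le and M. H. Duong, Rate of convergence in the Smoluchowski--Kramers approximation for mean-field stochastic differential equations, \emph{Potential Anal.}, doi:10.1007/s11118-023-10078-5.

\bibitem{Ve} A. Yu. Veretennikov, On strong solutions and explicit formulas for solutions of stochastic integral equations, \emph{Mat. Sb.} 111 (1980).

\bibitem{XY} L. Xie and L. Yang, The Smoluchowski--Kramers limits of stochastic differential equations with irregular coefficients, \emph{Stochastic Process. Appl.} 150 (2022).

\bibitem{Zv} A. K. Zvonkin, A transformation of the phase space of a diffusion process that removes the drift, \emph{Mat. Sb.} 93 (1974).

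\end{thebibliography}

\end{document}
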